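\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\bigskip}

\newcommand{\etal}{{\em et al.}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Gen}{\mathcal{G}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{The Moran process with selection has $O(n^3)$ absorption time on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Moran process describes the spread of a mutation of fitness $r$ through a connected graph with $n$ vertices. Its absorption time is the expected number of steps until the mutation either occupies every vertex or disappears. For fixed $r>1$, Goldberg, Lapinskas and Richerby [2020] placed the worst case absorption time on undirected graphs between $\Omega(n^3)$ and $n^3 e^{O((\log\log n)^3)}$. We close this gap: the answer is $\Theta(n^3)$.

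More generally, for every fixed $r\neq 1$ and every initial set of mutants, the absorption time is $O(n^2\Delta/\delta)$, where $\Delta$ and $\delta$ are the maximum and minimum degrees. The dependence on each of $n$, $\Delta$ and $\delta$ is optimal. For regular graphs the bound is $O(n^2)$, whatever the degree.

The proof charges the bottlenecks that the process meets, at all scales together, to the edges of one spanning tree. This tree is supplied by the lemma that David and Feige used to bound the cover time of random walks with the minimum degree local rule.
\end{abstract}
\newpage

\section{Introduction}

Throughout, $G=(V,E)$ is a connected, simple, undirected graph on $n\ge 2$ vertices. We write $d(v)$ for the degree of $v$, and $\delta$ and $\Delta$ for the smallest and largest degrees. The {\em Moran process} on $G$ with parameter $r>0$ is a Markov chain whose state is a set $S\subseteq V$ of {\em mutants}. A mutant has {\em fitness} $r$, and every other vertex has fitness~1. In one step, a vertex $u$ is selected with probability proportional to its fitness and {\em reproduces}: a uniformly random neighbor of $u$ takes the type of $u$. A step is counted even if it leaves the state unchanged. With probability~1 the process ends in state $V$ ({\em fixation}) or in state $\emptyset$ ({\em extinction}). Three quantities are associated with an initial set $S$.

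\begin{itemize}
\item The {\em fixation probability} is the probability of ending in state $V$.
\item The {\em absorption time} $ABS[G,r,S]$ is the expected number of steps until fixation or extinction.
\item For $S\ne\emptyset$, the {\em fixation time} $FIX[G,r,S]$ is the expected number of steps conditioned on fixation.
\end{itemize}

The customary initial set is a single, uniformly random vertex. We regard $r$ as fixed, so constants in asymptotic notation may depend on it.

How large can the absorption time be? For $r>1$, Goldberg, Lapinskas and Richerby~\cite{GLR} proved an upper bound of $n^3e^{O((\log\log n)^3)}$, and gave graphs on which it is $\Omega(n^3)$. Their upper bound is the best one known to us, and it leaves open whether the absorption time is always $O(n^3)$. We prove that it is, and we determine how the worst case depends on the minimum and maximum degrees.

\subsection{Related work}

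Moran~\cite{moran} introduced the process for a population without spatial structure, and Lieberman, Hauert and Nowak~\cite{LHN} extended it to graphs. The absorption time is the time scale of evolution in this model. It also governs the cost of estimating fixation probabilities by direct simulation.

D\'{\i}az \etal{}~\cite{DGMRSS} proved that the absorption time is $O(n^4)$ when $r>1$. They introduced the potential $\sum_{v\in S}1/d(v)$, which we use as well. D\'{\i}az, Goldberg, Richerby and Serna~\cite{DGRS} obtained the bound $O(n^2\Delta)$ for $\Delta$-regular graphs, and showed that on directed graphs the absorption time can be exponential. Chatterjee, Ibsen-Jensen and Nowak~\cite{CIN} studied a different quantity, the number of steps that change the state.

The closest work is~\cite{GLR}, to which we owe two ideas. One is to single out the states in which the potential has very small drift, and to argue that the process seldom falls back once it has passed such a state. The other is to use reweighted versions of the potential to show that the less fit type rarely takes over a large set. We prove the versions of these ideas that we need.

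Our other source is the study of cover times. Aleliunas \etal{}~\cite{AKLLR} bounded the cover time by a sum over the edges of a spanning tree, and Kahn \etal{}~\cite{KLNS} sharpened the argument for regular graphs. David and Feige~\cite{DF} proved a spanning tree lemma that holds for arbitrary degrees (Lemma~\ref{lem:DF} below). With it they removed a logarithmic factor from the cover time bound for the minimum degree local rule. We apply their lemma to a different electrical network, in which the resistance of an edge is the product of the degrees of its endpoints.

\subsection{Our results}

\subsubsection{Main results}

\begin{thm}
\label{thm:upper}
For every positive $r\neq 1$ there is a constant $C_r$ such that for every graph $G$ and every $S\subseteq V$,
$$ABS[G,r,S]\le C_r\, n^2\,\frac{\Delta}{\delta}.$$
In particular, the absorption time is at most $C_rn^3$ on all graphs, and at most $C_rn^2$ on regular graphs.
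\end{thm}

The next proposition gives a matching lower bound, already for the customary initial set.

\begin{proposition}
\label{pro:lower}
For every $r>1$ there is $c_r>0$ with the following property. Let $1\le\delta\le\Delta-2$ and $k\ge3$ be integers, and let $n=k(\delta+\Delta-2)$. There is a graph with $n$ vertices, minimum degree $\delta$ and maximum degree $\Delta$, on which the absorption time from one uniformly random mutant is at least $c_rn^2\Delta/\delta$.
\end{proposition}

Taking $\delta=1$ and $k=3$ recovers the $\Omega(n^3)$ lower bound of~\cite{GLR}.

Besides the spanning tree lemma, the proof of Theorem~\ref{thm:upper} needs a deterministic lemma about sets with small boundary. Define the {\em mass} of a vertex and the {\em conductance} of an edge by
$$m(v)=\frac1{d(v)},\qquad c(u,v)=\frac{1}{d(u)d(v)},$$
with $c(u,v)=0$ for nonadjacent $u,v$. Let $\partial S$ be the set of ordered pairs $(u,v)$ of adjacent vertices with $u\in S$ and $v\notin S$. For $S\subseteq V$ and $f:V\to[0,1]$, put
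$$m(S)=\sum_{v\in S}m(v),\qquad m_f(S)=\sum_{v\in S}m(v)f(v),\qquad \psi(S)=\sum_{(u,v)\in\partial S}c(u,v).$$
Boundaries will be measured on the scales
$$y_j=\frac{1}{2^j\Delta},\qquad j=1,2,\ldots$$

\begin{lemma}
\label{lem:main}
For every $0<\epsilon\le\frac14$ the following holds for all $j\ge j_1(\epsilon)$. Let $P$ be a nonempty proper subset of $V$ with $\psi(P)\le 2y_j$ and $m(P)\le j^2$. Put $N=|P|$ and $z=\frac1{16}N^{-1/4}$. Then $N\ge 2^{j-2}$, and there is a function $f:V\to[0,1]$ with these properties:
\begin{enumerate}
\item If $f(v)>0$, then $v\in P$ and $d(v)\ge N^{3/4}$.
\item $m_f(V)>z$.
\item Every $S\subseteq V$ with $m_f(S)\le z$ satisfies
$$\sum_{(u,v)\in\partial S}c(u,v)f(v)\;\ge\;(1-2\epsilon)\sum_{(u,v)\in\partial S}c(u,v)f(u).$$
\end{enumerate}
\end{lemma}

For the process, the lemma means that $m_f$ moves in tiny increments, and drifts upwards whenever the fitter type is close to disappearing from $P$.

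\subsubsection{Additional results}

The fixation probability may tend to zero as $n$ grows, so a bound on the absorption time does not by itself give the same bound on the fixation time. Here the bound does carry over.

\begin{proposition}
\label{pro:fix}
For fixed $r>1$, every graph $G$ and every nonempty $S\subseteq V$ satisfy $FIX[G,r,S]=O(n^2\Delta/\delta)$. This order is attained by a single initial mutant on the graphs of Proposition~\ref{pro:lower}.
\end{proposition}

Our constant $C_r$ grows rapidly as $r$ approaches~1. We leave open its correct dependence on $r$.

\section{Preliminaries}
\label{sec:preliminaries}

Exchanging the two types and dividing all fitnesses by $r$ shows that $ABS[G,r,S]=ABS[G,1/r,V\setminus S]$. Hence we assume from now on that $r>1$. We fix the positive constants
$$\gamma=\frac{\ln r}{4},\qquad \kappa=re^{-\gamma}-e^{\gamma},\qquad B=\frac{2}{\kappa\gamma},\qquad p=1-e^{-\gamma}.$$

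As in~\cite{DGRS}, we run the process in continuous time, with every vertex reproducing at a rate equal to its fitness. Let $S_t$ be the state at time $t$, and let $\tau$ be the time of absorption. The chain is finite, so $\Ex\tau<\infty$. The sequence of reproductions is the original process, and their total rate always lies between $n$ and $rn$. Therefore
\begin{equation}\label{eq:steps}
n\,\Ex\tau\le ABS[G,r,S_0]\le rn\,\Ex\tau .
\end{equation}

For $(u,v)\in\partial S$, vertex $u$ converts $v$ at rate $r/d(u)=rc(u,v)/m(v)$, and $v$ converts $u$ at rate $1/d(v)=c(u,v)/m(u)$. So the generator acts on a function $F$ of the state by
\begin{equation}\label{eq:gen}
\Gen F(S)=\sum_{(u,v)\in\partial S}c(u,v)\left(r\,\frac{F(S\cup\{v\})-F(S)}{m(v)}-\frac{F(S)-F(S\setminus\{u\})}{m(u)}\right).
\end{equation}
For stopping times $\alpha\le\beta\le\tau$ we have Dynkin's formula
\begin{equation}\label{eq:dynkin}
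\Ex F(S_\beta)-\Ex F(S_\alpha)=\Ex\int_\alpha^\beta\Gen F(S_t)\,dt .
\end{equation}
Taking $F=m$ in~(\ref{eq:gen}) gives $\Gen m=(r-1)\psi$, which is the drift computation of~\cite{DGMRSS}. Since $m(V)\le n/\delta$, it follows that
\begin{equation}\label{eq:activity}
\Ex\int_0^\tau\psi(S_t)\,dt\le\frac{n}{(r-1)\delta}.
\end{equation}

Inequality~(\ref{eq:activity}) controls the time spent in states with large $\psi$. The remaining states will be treated one at a time.

\begin{proposition}
\label{pro:sojourn}
\begin{enumerate}
\item If $A\neq\emptyset,V$, then the process started at $A$ spends total expected time at most $B/(\delta\psi(A))$ in state $A$.
\item If $m(S_0)\ge1/\delta$, then the fixation probability is at least $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h$ be a real function such that $h'>0$ and $\ln h'$ is Lipschitz with constant $\gamma\delta$. A transition changes the mass by at most $1/\delta$, and over such a distance $h'$ changes by a factor of at most $e^\gamma$. By~(\ref{eq:gen}) and the mean value theorem,
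\begin{equation}\label{eq:h}
\Gen (h\circ m)(S)\ge\kappa\,h'(m(S))\,\psi(S)\ge0 .
\end{equation}
For the first part take $h'(x)=e^{-\gamma\delta|x-m(A)|}$. Any two values of $h$ differ by at most $2/(\gamma\delta)$, and $\Gen(h\circ m)(A)\ge\kappa\psi(A)$. Now apply~(\ref{eq:dynkin}) on $[0,\tau]$. For the second part take $h(x)=-e^{-\gamma\delta x}$. The probability of extinction is at most $\Ex e^{-\gamma\delta m(S_\tau)}\le e^{-\gamma\delta m(S_0)}\le e^{-\gamma}$.
\end{proof}

\subsection{The spanning tree lemma}

Regard $G$ as an electrical network with conductances $c$, and let $R(u,v)$ be the effective resistance between $u$ and $v$. We use three standard facts (see~\cite{LP}).

\begin{enumerate}
\item $0\le c(e)R(e)\le1$ for every edge $e$.
\item $\sum_{e\in E}c(e)R(e)=n-1$. This is Foster's identity~\cite{foster}.
\item If $A$ contains exactly one of $u$ and $v$, then $R(u,v)\ge1/\psi(A)$.
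\end{enumerate}

\begin{lemma}[David and Feige~\cite{DF}]
\label{lem:DF}
Let $\rho:E\to[0,1]$ satisfy $\sum_{e\in E}\rho(e)=n-1$. Then $G$ has a spanning tree $\mathcal T$ with
$$\sum_{(u,v)\in\mathcal T}\rho(u,v)\min[d(u),d(v)]\le 9n .$$
\end{lemma}

Call a nonempty proper subset $A$ of $V$ {\em $j$-thin} if $\psi(A)\le y_j$. Say that two vertices are equivalent if no $j$-thin set contains exactly one of them. The equivalence classes are the {\em $j$-atoms}, and $a_j$ denotes their number. Every $j$-thin set is a union of $j$-atoms. The spanning tree lemma bounds the numbers of atoms at all scales by a single budget.

\begin{cor}
\label{cor:atoms}
$\displaystyle\sum_{j\ge1}\frac{a_j-1}{y_j}\le18n\Delta$.
\end{cor}

\begin{proof}
By the first two facts, Lemma~\ref{lem:DF} applies to $\rho(e)=c(e)R(e)$. For this choice,
$$\rho(u,v)\min[d(u),d(v)]=\frac{R(u,v)}{\max[d(u),d(v)]}\ge\frac{R(u,v)}{\Delta}.$$
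Hence some spanning tree $\mathcal T$ has $\sum_{e\in\mathcal T}R(e)\le9n\Delta$. At least $a_j-1$ of its edges join different $j$-atoms, and by the third fact each such edge has $R(e)\ge1/y_j$. The numbers $1/y_j$ double with $j$, so
$$\sum_{j\ge1}\frac{a_j-1}{y_j}\le\sum_{e\in\mathcal T}\;\sum_{j\,:\,1/y_j\le R(e)}\frac1{y_j}\le2\sum_{e\in\mathcal T}R(e)\le18n\Delta .$$
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}
\label{sec:mainproof}

To see the plan, suppose for a moment that the $j$-thin states visited by the process always formed an increasing chain. There would be at most $a_j-1$ of them. By Proposition~\ref{pro:sojourn}, a state with $\psi$ close to $y_j$ costs time $O(1/(\delta y_j))$. Corollary~\ref{cor:atoms} would then bound the total cost by $O(n\Delta/\delta)$, as required.

In fact the mutants can lose an atom and have to win it again. We shall show that losses of atoms of large mass cost only a small fraction of the elapsed time. Atoms of small mass are protected by Lemma~\ref{lem:main}, and we begin with its proof.
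\medskip

\begin{proof}
Write $c(u)=\sum_vc(u,v)$ and $\vol(W)=\sum_{u\in W}c(u)$. Throughout, $j\ge2$ is large in terms of $\epsilon$.
\medskip

\noindent{\bf Step 1: size and volume of $P$.}
Every edge at a vertex $u$ has conductance at least $1/(d(u)\Delta)$. As $\psi(P)\le2y_j$, a vertex $u\in P$ has at most $2^{1-j}d(u)\le d(u)/2$ neighbors outside $P$. Consequently
\begin{equation}\label{eq:size}
d(u)\le2N\qquad\mbox{for all }u\in P.
\end{equation}
(This is a size requirement of the kind used in~\cite{DF}.) Since $G$ is connected, some $u\in P$ does have a neighbor outside $P$. Its degree is at least $2^{j-1}$, so $N\ge2^{j-2}$.

Each $u\in P$ has at least $d(u)/2$ neighbors in $P$, all of degree at most $2N$. Hence
\begin{equation}\label{eq:cu}
c(u)\ge\frac1{4N}\qquad\mbox{for all }u\in P.
\end{equation}
Finally, because $G$ is simple,
\begin{equation}\label{eq:vol}
\vol(P)\le m(P)^2+\psi(P)\le2j^4 .
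\end{equation}

\noindent{\bf Step 2: discarding low degrees.}

\begin{claim}
\label{claim:W}
There is a set $W\subseteq P$ with $\psi(W)<\epsilon^2\vol(W)$, all of whose vertices have degree at least $N^{3/4}$.
\end{claim}

\begin{proof}
We apply the familiar region growing argument to the degrees. For $i\ge1$ let $D_i=Nj^{-4i}$ and $W_i=\{u\in P: d(u)\ge D_i\}$. Since $m(P)\le j^2$, we have $|P\setminus W_i|\le j^2D_i$. In particular $|W_1|\ge N/2$, and~(\ref{eq:cu}) gives $\vol(W_i)\ge\frac18$ for every $i$.

Let $i$ be the first index with $\vol(W_{i+1})\le(1+\epsilon^2/2)\vol(W_i)$. By~(\ref{eq:vol}),
$$i\le1+\frac{\ln(16j^4)}{\ln(1+\epsilon^2/2)}.$$
Thus $j^{4i}=\exp(O(\epsilon^{-2}\ln^2j))$. For large $j$ this is at most $2^{(j-2)/4}\le N^{1/4}$, and so $D_i\ge N^{3/4}$.

The edges that leave $W_i$ are of three kinds. Those that end outside $P$ have total conductance at most $2y_j\le2^{1-j}$. Those that end in $W_{i+1}\setminus W_i$ have total conductance at most $\vol(W_{i+1}\setminus W_i)\le\frac{\epsilon^2}2\vol(W_i)$. A vertex $v\in P\setminus W_{i+1}$ has at most $d(v)$ edges to $W_i$, each of conductance at most $1/(d(v)D_i)$. So the edges of the third kind have total conductance at most $j^2D_{i+1}/D_i=j^{-2}$. For large $j$,
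$$2^{1-j}+j^{-2}<\frac{\epsilon^2}{16}\le\frac{\epsilon^2}{2}\vol(W_i),$$
and $W=W_i$ is as required.
\end{proof}

\noindent{\bf Step 3: smoothing the boundary.}
The boundary of $W$ is small in total, but it may be large at individual vertices. We replace the indicator of $W$ by a function that behaves well at every vertex. Among functions $f:V\to[0,1]$ that vanish outside $W$, choose one that maximizes
$$J(f)=\epsilon^2\,\vol(\{u:f(u)=1\})-\sum_{\{u,v\}\in E}c(u,v)(f(u)-f(v))^2 .$$
A maximizer exists, since $J$ is upper semicontinuous on a compact set. It has Property~1. The indicator of $W$ has value $\epsilon^2\vol(W)-\psi(W)>0$, so the set $U=\{u:f(u)=1\}$ is nonempty.

Let $Lf(u)=\sum_vc(u,v)(f(v)-f(u))$. For $u\in W$, consider replacing $f(u)$ by the weighted average $f(u)+Lf(u)/c(u)$ of the values at its neighbors. This lowers the sum over edges by $(Lf(u))^2/c(u)$. It lowers the first term of $J$ by at most $\epsilon^2c(u)$, and only if $u\in U$. By maximality, $|Lf(u)|\le\epsilon c(u)$ on $U$ and $Lf(u)=0$ on $W\setminus U$. Outside $W$ we have $Lf(u)\ge0$, because $f(u)=0$. Altogether,
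\begin{equation}\label{eq:Lf}
Lf(u)\ge-\epsilon c(u)\quad\mbox{for }u\in U,\qquad Lf(u)\ge0\quad\mbox{for }u\notin U.
\end{equation}

Now let $m_f(S)\le z$ and $u\in U$. Since $d(u)\ge N^{3/4}$, Inequality~(\ref{eq:cu}) gives $m(u)z\le\frac1{16N}\le c(u)/4$. Therefore
\begin{align}
\sum_{v\in S}c(u,v)&\le\sum_{v\in S}c(u,v)f(v)+\sum_{v\in V}c(u,v)(1-f(v))\nonumber\\
&\le m(u)m_f(S)-Lf(u)\;\le\;\frac{c(u)}4+\epsilon c(u)\;\le\;\frac{c(u)}2 .\label{eq:half}
\end{align}
The conclusion of~(\ref{eq:half}) is false for $S=V$, which proves Property~2. Inequality~(\ref{eq:half}) also implies that
$$\sum_{(u,v)\in\partial S}c(u,v)f(u)\ge\frac12\vol(U\cap S).$$
In the sum of $Lf$ over $S$ the edges inside $S$ cancel, so~(\ref{eq:Lf}) gives
$$\sum_{(u,v)\in\partial S}c(u,v)(f(v)-f(u))=\sum_{u\in S}Lf(u)\ge-\epsilon\,\vol(U\cap S).$$
The last two inequalities together give Property~3.
\end{proof}

We next translate Lemma~\ref{lem:main} into a statement about the process. Fix a nonempty set $P$ and put $\beta_0=0$. For $i\ge1$, let $\alpha_i$ be the first time $t\ge\beta_{i-1}$ with $P\subseteq S_t$, and let $\beta_i$ be the first time $t\ge\alpha_i$ with $P\cap S_t=\emptyset$. These times may be infinite. The number of {\em collapses} of $P$ is the number of $i\ge1$ with $\beta_i<\infty$. Let $\psi_P(S)$ be the total conductance of the pairs $(u,v)\in\partial S$ with $u\in P$.

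\begin{cor}
\label{cor:collapse}
For all $j\ge j_2(r)$, if a nonempty proper subset $P$ of $V$ has $\psi(P)\le2y_j$ and $m(P)\le j^2$, then its expected number of collapses is at most
$$4^{-j}\,\Ex\int_0^\tau\psi_P(S_t)\,dt .$$
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:main} with $\epsilon=(1-r^{-1/2})/4$, and note that $re^{-\gamma}(1-2\epsilon)\ge e^\gamma$. Let $\lambda=\gamma N^{3/4}$ and $F(S)=e^{-\lambda m_f(S)}$. By Property~1, $\lambda m(v)f(v)\le\gamma$ for every $v$. For $0\le x\le\gamma$ we have $e^x-1\le e^\gamma x$ and $1-e^{-x}\ge e^{-\gamma}x$. So~(\ref{eq:gen}) gives
$$\Gen F(S)\le\lambda F(S)\sum_{(u,v)\in\partial S}c(u,v)\left(e^{\gamma}f(u)-re^{-\gamma}f(v)\right).$$
If $m_f(S)\le z$, the right hand side is at most zero, by Property~3. Otherwise $F(S)\le e^{-\lambda z}$, where $\lambda z=\gamma\sqrt N/16$. In both cases,
\begin{equation}\label{eq:leak}
\Gen F(S)\le\xi\,\psi_P(S),\qquad\mbox{where }\xi=\gamma N^{3/4}e^{\gamma-\gamma\sqrt N/16}.
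\end{equation}
As $N\ge2^{j-2}$, for large $j$ we have $e^{-\lambda z}\le\frac12$ and $2\xi\le(4N)^{-2}\le4^{-j}$.

When $P\subseteq S$, the function $F$ takes its minimum value, which is at most $\frac12$ by Property~2. When $P\cap S=\emptyset$, it equals~1. Hence $F(S_{\beta_i\wedge\tau})-F(S_{\alpha_i\wedge\tau})$ is always nonnegative, and it is at least $\frac12$ if $\beta_i<\infty$. By~(\ref{eq:dynkin}) and~(\ref{eq:leak}),
$$\Pr[\beta_i<\infty]\le2\xi\,\Ex\int_{\alpha_i\wedge\tau}^{\beta_i\wedge\tau}\psi_P(S_t)\,dt .$$
Summing over $i$ completes the proof.
\end{proof}

Corollaries~\ref{cor:atoms} and~\ref{cor:collapse} are the two ingredients for the proof of Theorem~\ref{thm:upper}.
\medskip

\begin{proof}
Fix the initial set, and let $T=\Ex\tau$. Fix an integer $j_0\ge\max[j_2(r),8B+1]$ that depends only on $r$. We first consider a single scale $j\ge j_0$ for which $j$-thin sets exist. At such a scale every $j$-atom is a proper subset of $V$.

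Call a $j$-atom $P$ a {\em block} if $\psi(P)\le2y_j$. A block is {\em light} if $m(P)\le j^2$, and {\em heavy} otherwise.

\begin{claim}
\label{claim:block}
Every nonempty union $D$ of $j$-atoms with $\psi(D)\le2y_j$ contains a block.
\end{claim}

\begin{proof}
Suppose that $D$ consists of $q$ atoms. Start from the partition of $D$ that has one part. While some part $X$ contains two atoms, take a $j$-thin set $A$ that separates them, and split $X$ into $X\cap A$ and $X\setminus A$. Each split increases the sum of $\psi$ over the parts by at most $2\psi(A)\le2y_j$. After $q-1$ splits the parts are the atoms, and the sum is at most $2qy_j$. So one of them is a block.
\end{proof}

Let $\sigma_1$ be the first time at which the state is $j$-thin. Let $\sigma_{i+1}$ be the first time after $\sigma_i$ at which the state is $j$-thin and differs from $S_{\sigma_i}$. Let $K_j$ be the number of these times that are finite, and write $A_i=S_{\sigma_i}$ for $i\le K_j$. A {\em loss} is a pair $(i,P)$ in which $i<K_j$ and $P$ is a block contained in $A_i\setminus A_{i+1}$. A {\em gain} is defined in the same way with $A_{i+1}\setminus A_i$. Let $\Lambda_j$ be the number of losses.

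\begin{claim}
\label{claim:count}
$K_j\le a_j-1+2\Lambda_j$.
\end{claim}

\begin{proof}
We may assume that $K_j\ge1$. For $i<K_j$, the sets $A_i\setminus A_{i+1}$ and $A_{i+1}\setminus A_i$ are unions of atoms, and at least one is nonempty. For each of them $\psi$ is at most $\psi(A_i)+\psi(A_{i+1})\le2y_j$. By Claim~\ref{claim:block}, the number of gains plus the number of losses is at least $K_j-1$.

The number of gains minus the number of losses equals the number of blocks in $A_{K_j}$ minus the number of blocks in $A_1$. The former is at most $a_j-1$, since $A_{K_j}\ne V$. The latter is at least~1, by Claim~\ref{claim:block}. Hence $K_j-1\le a_j-2+2\Lambda_j$.
\end{proof}

\begin{claim}
\label{claim:loss}
$\displaystyle\Ex\Lambda_j\le\frac{4^{-j}n}{(r-1)\delta}+\frac{y_jT}{j^2}$.
\end{claim}

\begin{proof}
The number of losses of a light block is at most its number of collapses. Blocks are disjoint, so $\sum_P\psi_P(S)\le\psi(S)$. By Corollary~\ref{cor:collapse} and Inequality~(\ref{eq:activity}), the expected number of losses of light blocks is at most the first term.

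For heavy blocks, fix a set $A$ and consider $F_A(S)=m(A\setminus S)$. By~(\ref{eq:gen}),
$$\Gen F_A(S)=\sum_{(u,v)\in\partial S}c(u,v)\left({\bf 1}[u\in A]-r\,{\bf 1}[v\in A]\right)\le\psi(A),$$
because a term is positive only if $(u,v)\in\partial A$. Condition on the history up to a finite $\sigma_i$, and apply~(\ref{eq:dynkin}) to $F_{A_i}$, which is zero at time $\sigma_i$. The conditional expectation of $m(A_i\setminus S_{\sigma_{i+1}\wedge\tau})$ is then at most $y_j$ times that of $(\sigma_{i+1}\wedge\tau)-\sigma_i$. These time intervals do not overlap, so
$$\Ex\sum_{i<K_j}m(A_i\setminus A_{i+1})\le y_jT .$$
Each loss of a heavy block contributes more than $j^2$ to this sum. This gives the second term.
\end{proof}

\noindent{\bf Summing over scales.}
For $j\ge j_0$, let $T_j$ be the expected time spent in states $A$ with $y_j/2<\psi(A)\le y_j$. By Proposition~\ref{pro:sojourn} and the strong Markov property, each such state contributes at most $2B/(\delta y_j)$ times the probability that it is visited. At most $K_j$ such states are visited. Claims~\ref{claim:count} and~\ref{claim:loss}, together with $\delta\ge1$, give
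$$T_j\le\frac{2B}{\delta y_j}\,\Ex K_j\le\frac{2B}{\delta}\cdot\frac{a_j-1}{y_j}+\frac{4B}{r-1}\cdot\frac{n\Delta}{\delta}\cdot2^{-j}+\frac{4B}{j^2}\,T .$$
If there are no $j$-thin sets, then $T_j=0$ and the final bound holds trivially.

By~(\ref{eq:activity}), the expected time spent in states with $\psi>y_{j_0}$ is at most $2^{j_0}n\Delta/((r-1)\delta)$. Every state before absorption has $\psi>0$, so all of $T$ is now accounted for. We sum over $j$, using Corollary~\ref{cor:atoms} and $\sum_{j\ge j_0}4B/j^2\le4B/(j_0-1)\le\frac12$, and obtain
$$T\le\left(\frac{2^{j_0}}{r-1}+36B+\frac{4B}{r-1}\right)\frac{n\Delta}{\delta}+\frac T2 .$$
Since $T$ is finite, $T=O(n\Delta/\delta)$. Inequality~(\ref{eq:steps}) now gives the theorem.
\end{proof}

Theorem~\ref{thm:upper} holds from every initial set, so Markov's inequality can be applied repeatedly. For every positive integer $\ell$, the probability that the process lasts more than $2\ell\lceil C_rn^2\Delta/\delta\rceil$ steps is at most $2^{-\ell}$.

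\section{Optimality of Theorem~\ref{thm:upper}}
\label{sec:optimality}

\subsection{Proof of Proposition~\ref{pro:lower}}

The construction extends the double star example of~\cite{GLR}. We replace stars by complete bipartite graphs and arrange $k$ of them along a path.
\medskip

\begin{proof}
Let $b=\Delta-2\ge\delta$. For $1\le i\le k$ take a complete bipartite graph with sides $X_i$ and $Y_i$, where $|X_i|=\delta$ and $|Y_i|=b$. Choose $x_i\in X_i$, and join $x_i$ to $x_{i+1}$ for each $i<k$. Vertices of $Y_i$ have degree $\delta$, and vertices of $X_i$ have degree between $b$ and $b+2$. The graph has the required parameters. Put
$$\eta=\frac p2,\qquad t=\frac{\eta^2b^2}{2r^2\delta}.$$

With probability at least $\frac1{10}$, the initial mutant lies in some $Y_l$ with $l\le k/3$. Fix such an initial mutant. By Proposition~\ref{pro:sojourn}, its fixation probability is at least $2\eta$. Let $\theta_i$ be the first time at which $x_i$ is a mutant. We show that for $k/3<i<k$,
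\begin{equation}\label{eq:delay}
\Pr[\theta_i<\infty\mbox{ and }\theta_{i+1}\le\theta_i+t]\le\eta .
\end{equation}

Suppose first that $b<2r\delta/\eta$. The vertex $x_{i+1}$ can first become a mutant only through $x_i$, which reproduces onto it at rate at most $r/b$. So the probability in~(\ref{eq:delay}) is at most $rt/b\le\eta$.

Suppose next that $b\ge2r\delta/\eta$. Let $\zeta$ be the first time at which $x_i$ reproduces while it is a mutant. Before $\zeta$ there is no mutant in $Y_i\cup\{x_{i+1}\}$, because $x_i$ separates this set from the initial mutant. Consider a period before $\zeta$ during which $x_i$ is a mutant. The vertices of $Y_i$ end this period at rate $b/\delta$, whereas $x_i$ reproduces at rate $r$. Hence the period leads to $\zeta$ with probability at most $r\delta/b$. One such period begins at $\theta_i$. Further ones are started only by $x_{i-1}$, at rate at most $r/b$. Since $\theta_{i+1}\ge\zeta$, the probability in~(\ref{eq:delay}) is at most
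$$\frac{r\delta}{b}\left(1+\frac{rt}{b}\right)\le\frac\eta2+\frac{\eta^2}2\le\eta .$$

On the event of fixation, the times $\theta_i$ with $i>k/3$ increase with $i$ and are at most $\tau$. There are at least $k/3$ indices with $k/3<i<k$. By~(\ref{eq:delay}), for each of them there is probability at least $\eta$ that fixation occurs and $\theta_{i+1}-\theta_i>t$. Therefore
\begin{equation}\label{eq:lower}
\Ex\left[\tau\cdot{\bf 1}[\mbox{fixation}]\right]\ge\frac k3\,\eta t=\frac{\eta^3}{6r^2}\cdot\frac{kb^2}{\delta}\ge\frac{\eta^3}{36r^2}\cdot\frac{n\Delta}{\delta},
\end{equation}
where we used $kb\ge n/2$ and $b\ge\Delta/3$. The proposition follows from~(\ref{eq:steps}), with $c_r=\eta^3/(360r^2)$.
\end{proof}

\subsection{Fixation times}

It remains to prove Proposition~\ref{pro:fix}, which says that conditioning on fixation leaves the worst case unchanged.
\medskip

\begin{proof}
If $m(S)\ge1/\delta$, then the fixation probability is at least $p$, and $FIX[G,r,S]\le ABS[G,r,S]/p$. Assume therefore that $m(S)<1/\delta$. Let $\sigma$ be the first time at which the state is empty or has mass at least $1/\delta$, and let $q=\Pr[S_\sigma\ne\emptyset]$. Note that $\sigma\le\tau$, as $m(V)\ge1/\delta$. By Proposition~\ref{pro:sojourn}, the fixation probability is at least $pq$.

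Before time $\sigma$ the state is a nonempty proper subset of $V$, so $\psi\ge1/\Delta^2$. Moreover $m(S_\sigma)\le2/\delta$. Applying~(\ref{eq:dynkin}) to $m$ gives
$$\frac{r-1}{\Delta^2}\,\Ex\sigma\le\Ex\, m(S_\sigma)\le\frac{2q}{\delta}.$$
The expected number of steps up to time $\sigma$ is at most $rn\,\Ex\sigma=O(qn\Delta^2/\delta)$. By Theorem~\ref{thm:upper}, the expected number of later steps is $O(qn^2\Delta/\delta)$. Dividing by $pq$ and using $\Delta<n$ proves the upper bound.

For the lower bound, condition on the whole sequence of reproductions. Each waiting time between consecutive reproductions then has mean at most $1/n$. Hence $FIX[G,r,S]\ge n\,\Ex[\tau\mid\mbox{fixation}]$, and~(\ref{eq:lower}) shows that this is $\Omega(n^2\Delta/\delta)$ for an initial mutant in $Y_1$.
\end{proof}

\end{document}
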